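# A Short Proof of the Risk Bound for Convex Regularization in Multi-Response Tensor Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the risk bound of Raskutti, Yuan and Chen for weakly decomposable regularizers, with multiple responses and dependent Gaussian covariates. The noise term and the restricted eigenvalue are both controlled by one expected dual norm, and the only non-elementary tool in the main argument is Gaussian concentration. The original tuning parameter, risk constant and form of the probability are retained, and the requirement that the sample size be sufficiently large is made explicit. The printed statement needs three qualifications, concerning the sample size, the scale of the design and the definition of weak decomposability. We show by counterexample that none of them can be omitted.

## 1 Introduction

Convex regularization is a standard way to exploit sparsity or low rank in a high-dimensional parameter. Raskutti, Yuan and Chen (2015), hereafter RYC, study it in the model
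$$
Y^{(i)}=\langle X^{(i)},T\rangle+\epsilon^{(i)},\qquad i=1,\dots,n. \tag{1}
$$
Here $T\in\mathbb R^{d_1\times\cdots\times d_N}$ is unknown, $X^{(i)}$ is contracted with its first $M$ modes, and the noise has independent $\mathcal N(0,\sigma^2)$ entries. For a norm $\mathcal R$, the estimator is
$$
\widehat T\in\arg\min_A\Big\{\frac1{2n}\sum_{i=1}^n\|Y^{(i)}-\langle X^{(i)},A\rangle\|_{\rm F}^2+\lambda\mathcal R(A)\Big\}. \tag{2}
$$
Their Theorem 1 bounds the error of $\widehat T$ through a Gaussian width and a compatibility constant.

As in Negahban et al. (2012), a proof must bound the noise term from above and the empirical norm from below. For the first bound, RYC combine Gaussian concentration, $\chi^2$ tails, and the inequalities of Anderson and Slepian. For the second they use truncation, symmetrization, contraction, a Rademacher–Gaussian comparison and Talagrand's inequality for empirical processes. Symmetrization and Talagrand's inequality require independent samples, which the theorem does not assume.

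The other routes we know to the second bound, for multiple responses and a general norm, rest on generic chaining and the majorizing measure theorem. One can apply the chaos inequality of Krahmer, Mendelson and Rauhut (2014). For independent rows, one can use the multi-task version of the inequality of Liaw et al. (2017) given by Bellec and Romon (2021, Proposition D.1). Melnyk and Banerjee (2016) and Chen and Banerjee (2016) also use chaining in related models. For a single response and i.i.d. isotropic rows there is a much easier argument, based on first absolute moments (Plan and Vershynin, 2014, Lemma 2.1).

We show that a first-moment argument works in full generality. Conditioning on part of the design makes its rows independent. Replacing one row at a time then bounds the loss in the empirical norm by the expected dual norm of the noise term, which has to be controlled anyway. No truncation, chaining or theorem on empirical processes is needed.

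Several ingredients are borrowed. The replacement step merges the two-point proof of contraction (Meir and Zhang, 2003; in vector form, Maurer, 2016) with the exchange of samples used in stability arguments (Bousquet and Elisseeff, 2002). Splitting off an independent Gaussian component is classical, and curvature is obtained from such a component in smoothed analysis (e.g., Sivakumar, Wu and Banerjee, 2020). Absorbing the fluctuation of the noise into the prediction norm follows Bellec, Lecué and Tsybakov (2018).

Section 2 gives the assumptions and Section 3 the risk bound. Section 4 treats specific regularizers and the counterexamples. All proofs are in Section 5.

## 2 Methodology

Put $p=d_1\cdots d_M$ and $q=d_{M+1}\cdots d_N$, with $q=1$ if $M=N$, and regard tensors as $p\times q$ matrices. Then (1) reads
$$
Y=XT+\sigma\Gamma .
$$
The matrix $X\in\mathbb R^{n\times p}$ has rows $x_i^\top$, and the standard Gaussian matrix $\Gamma\in\mathbb R^{n\times q}$ has rows $\gamma_i^\top$. As in the proof of RYC, the noise is independent of the design. The empirical norm is $\|A\|_n=\|XA\|_{\rm F}/\sqrt n$. For vectors, $\|\cdot\|$ is the Euclidean norm.

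The design is centered Gaussian, and the covariance $\Sigma$ of all its $np$ entries satisfies
$$
c_\ell^2I\preceq\Sigma\preceq c_u^2I,\qquad 0<c_\ell\le c_u. \tag{3}
$$
The rows need be neither independent nor identically distributed.

We assume $\|A\|_{\rm F}\le\mathcal R(A)$ for all $A$, and $T\in\mathcal A_0\subseteq\mathcal A$ for linear subspaces with $\mathcal A\ne\{0\}$. The regularizer is *weakly decomposable*: for some $0<c_{\mathcal R}\le1$,
$$
\mathcal R(B+A)\ge\mathcal R(B)+c_{\mathcal R}\mathcal R(A),\qquad B\in\mathcal A_0,\quad A\in\mathcal A^\perp. \tag{4}
$$
The compatibility constant is
$$
s=s(\mathcal A)=\sup_{A\in\mathcal A\setminus\{0\}}\frac{\mathcal R^2(A)}{\|A\|_{\rm F}^2}\ge1.
$$

## 3 Risk Bounds for Weakly Decomposable Regularizers

Let $\mathcal R^*$ be the dual norm. Let $G\in\mathbb R^{p\times q}$ and $Z\in\mathbb R^{n\times p}$ be standard Gaussian and independent of $\Gamma$. Define
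$$
w=\mathbb E\mathcal R^*(G),\qquad w_n=\frac{\mathbb E\mathcal R^*(Z^\top\Gamma)}{\sqrt n},\qquad\omega=\max\{w,\,w_n/3\}.
$$
Thus $w$ is the Gaussian width of the unit ball of $\mathcal R$. The quantity $\omega$ lets us state a non-asymptotic result, and it equals $w$ for large $n$.

**Lemma 1.** *If $n\ge\min\{p,q\}/4$, then $\omega=w$. In particular, $\omega=w$ for every $n$ when the response is scalar.*

**Theorem 1.** *Under the assumptions of Section 2, suppose that*
$$
\lambda\ge\frac{2\sigma c_u(3+c_{\mathcal R})}{c_{\mathcal R}\sqrt n}\,\omega
\qquad\text{and}\qquad
\sqrt n\ge\frac{1200\,c_u}{c_\ell c_{\mathcal R}}\sqrt s\,\omega. \tag{5}
$$
*Then with probability at least $1-e^{-\omega^2/8}$, every solution of (2) satisfies*
$$
\|\widehat T-T\|_n^2\le\frac{8s\lambda^2}{c_\ell^2},\qquad\|\widehat T-T\|_{\rm F}^2\le\frac{16s\lambda^2}{c_\ell^4}. \tag{6}
$$

The bound of RYC follows with its original constants.

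**Corollary 1.** *Under the assumptions of Section 2, suppose that $c_uc_\ell\ge1$ and*
$$
\lambda\ge\frac{2\sigma c_u(3+c_{\mathcal R})}{c_{\mathcal R}\sqrt n}\,w. \tag{7}
$$
*Then with probability at least $1-e^{-w^2/8}$,*
$$
\max\big\{\|\widehat T-T\|_n^2,\|\widehat T-T\|_{\rm F}^2\big\}\le r_n:=\frac{6(1+c_{\mathcal R})}{3+c_{\mathcal R}}\,\frac{9c_u^2}{c_\ell^2}\,s\lambda^2, \tag{8}
$$
*provided $n$ is large enough that $\omega=w$ and $r_n\le\sigma^2c_u^2/2500$.*

RYC assume $r_n\to0$, so the last condition eventually holds. Corollary 1 qualifies their printed statement in three ways, and Section 4.2 shows that the statement is false without any one of them.

1. **Sample size.** "Sufficiently large" here includes $\omega=w$. This is automatic in fixed dimensions. With growing dimensions it follows from $r_n\to0$ for all six regularizers in Section 3 of RYC, but not for every norm.
2. **Scale.** The bound (8) is not invariant under rescaling of $X$, so it needs a normalization such as $c_uc_\ell\ge1$. The bound (6) holds at every scale.
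3. **Decomposability.** Display (3) of RYC attaches $c_{\mathcal R}$ to the other term of (4). Their proof and their Lemma 1 place it as we do. The two forms agree when $c_{\mathcal R}=1$.

## 4 Specific Regularizers and Counterexamples

### 4.1 Sparsity and low-rankness regularizers

The regularizers $\mathcal R_1,\dots,\mathcal R_5$ of RYC are the entry-wise penalty, the fiber-wise penalty, two slice-wise penalties and the tensor nuclear norm. Each partitions the entries into $m$ blocks, arranges each block as a $k_1\times k_2\times k_3$ array, and sums the nuclear norms of the blocks. A Euclidean norm corresponds to $k_2=k_3=1$. The sixth, $\mathcal R_6$, averages the nuclear norms of the three matricizations of a third-order tensor.

**Proposition 1.** *There is an absolute constant $C$ such that, for each of these regularizers and any number of responses, $\omega=w$ whenever $n\ge Cw^2$.*

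Under (7), with $\sigma$ and $c_u$ fixed, $r_n\to0$ forces $w^2/n\to0$. For these regularizers, therefore, Corollary 1 places no further restriction on the dimensions.

### 4.2 Necessity of the qualifications

**Proposition 2.** *In each case below there is a sequence of problems with i.i.d. rows, $n\to\infty$, $r_n\to0$ and $w\ge\sqrt{2/\pi}$, for which (7) holds but the probability of (8) tends to zero:*

*(a) all assumptions of Corollary 1 hold except $\omega=w$;*

*(b) all hold except $c_uc_\ell\ge1$;*

*(c) all hold, except that $c_{\mathcal R}$ multiplies $\mathcal R(B)$ instead of $\mathcal R(A)$ in (4).*

In case (a) the estimator is inconsistent. The same example shows that the noise bound in Lemma 11 of RYC cannot hold uniformly in the dimensions.

## 5 Proofs

Write $\kappa=\sqrt{2/\pi}$, so that $\mathbb E|\langle v,\gamma\rangle|=\kappa\|v\|$ for a standard Gaussian vector $\gamma$. The standard facts (G1)–(G4) are stated in the Appendix. Theorem 1 uses only Gaussian splitting (G1) and concentration (G2).

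### 5.1 Proof of Theorem 1

There are three steps:

- bound the noise term (Lemma 2);
- bound the empirical norm from below, one row at a time (Lemmas 3 and 4);
- insert both bounds into the optimality condition for $\widehat T$.

The first two steps use the seminorm $L(H)=\mathbb E\mathcal R^*(H^\top\Gamma)$ on deterministic matrices $H\in\mathbb R^{n\times p}$. The columns of $H^\top\Gamma$ are independent with covariance $H^\top H\preceq\|H\|_{\rm op}^2I$. Hence (G1) and (3) give
$$
L(H)\le w\|H\|_{\rm op},\qquad\mathbb EL(X)\le c_u\mathbb EL(Z)\le3c_u\sqrt n\,\omega. \tag{9}
$$

**Lemma 2.** *With probability at least $1-e^{-n/2}-e^{-\omega^2/2}$,*
$$
\langle\Gamma,XA\rangle\le5c_u\sqrt n\,\omega\,\max\{\mathcal R(A),\|A\|_n/c_u\}\qquad\text{for all }A.
$$

*Proof.* By (9), $L$ is $w$-Lipschitz in Frobenius norm. So (G2) gives $L(X)\le4c_u\sqrt n\,\omega$ except with probability $e^{-n/2}$. Fix such an $X$ and consider
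$$
f(\Gamma)=\max\{\langle\Gamma,XA\rangle:\ \mathcal R(A)\le1,\ \|A\|_n\le c_u\}.
$$
This function is $c_u\sqrt n$-Lipschitz and has mean at most $L(X)$. By (G2), $f(\Gamma)\le5c_u\sqrt n\,\omega$ except with probability $e^{-\omega^2/2}$. The claim follows by homogeneity. ∎

**Lemma 3.** *Let $K\subset\mathbb R^{p\times q}$ be nonempty and compact, and let $h:K\to\mathbb R$ be continuous. Let $x\in\mathbb R^p$ be an integrable random vector, let $\gamma\in\mathbb R^q$ be an independent standard Gaussian vector, and put $\mu(A)=\mathbb E\|A^\top x\|$. Then*
$$
\mathbb E\max_{A\in K}\big\{h(A)+\mu(A)-\|A^\top x\|\big\}\le\mathbb E\max_{A\in K}\Big\{h(A)+\frac2\kappa x^\top A\gamma\Big\}.
$$

*Proof.* By monotone convergence we may take $K$ finite. Let $U=U(x)$ attain the maximum on the left, with ties broken in a fixed order. Let $U'=U(x')$, where $x'$ is a copy of $x$ independent of $(x,\gamma)$. Exchanging $x$ and $x'$ shows that
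$$
\mathbb Eh(U)=\mathbb Eh(U'),\qquad\mathbb E\mu(U)=\mathbb E\|U^\top x'\|=\mathbb E\|U'^\top x\|.
$$
Put $g(A)=(2/\kappa)x^\top A\gamma$. By the triangle inequality,
$$
\|U'^\top x\|-\|U^\top x\|\le\|(U'-U)^\top x\|=\tfrac12\mathbb E_\gamma|g(U')-g(U)|.
$$
The left side of the claim is therefore at most
$$
\tfrac12\mathbb E\big[h(U)+h(U')+|g(U')-g(U)|\big]\le\tfrac12\mathbb E\max_K(h+g)+\tfrac12\mathbb E\max_K(h-g).
$$
The last two terms are equal because $\gamma$ is symmetric. ∎

**Lemma 4.** *Let $\rho\ge12$ and $\sqrt n\ge100\rho\,\omega c_u/c_\ell$. With probability at least $1-e^{-9\omega^2/2}$,*
$$
\|A\|_n^2\ge\tfrac12c_\ell^2\|A\|_{\rm F}^2\qquad\text{whenever }\mathcal R(A)\le\rho\|A\|_{\rm F}.
$$

*Proof.* Let $K=\{A:\|A\|_{\rm F}=1,\ \mathcal R(A)\le\rho\}$, which we may assume is nonempty, and let $F(X)=\min_{A\in K}\|A\|_n$. By (3) and (G1), we may write $X=V+c_\ell Z$ with $V$, $Z$ and $\Gamma$ independent. Given $V$, the rows $x_i=v_i+c_\ell z_i$ are independent.

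Put $\mu_i(A)=\mathbb E[\|A^\top x_i\|\mid V]$. If $A\in K$ has singular values $a_j$, then $\sum_j a_j^2=1$ and
$$
\mu_i(A)\ge c_\ell\,\mathbb E\|A^\top z_i\|=c_\ell\,\mathbb E\Big(\sum_ja_j^2z_{ij}^2\Big)^{1/2}\ge c_\ell\sum_ja_j^2\,\mathbb E|z_{ij}|=\kappa c_\ell.
$$
The first inequality uses the symmetry of $z_i$ and $\|u+v\|+\|u-v\|\ge2\|v\|$. The second uses concavity of the square root.

Condition on $V$ and apply Lemma 3 to rows $i=1,\dots,n$ in turn. At step $i$, hold the other pairs $(x_j,\gamma_j)$ fixed and let $h$ be the sum of their current terms. This replaces $\mu_i(A)-\|A^\top x_i\|$ by $(2/\kappa)x_i^\top A\gamma_i$. Since $\sum_i\|A^\top x_i\|\le n\|A\|_n$, averaging over $V$ gives
$$
\begin{aligned}
n\big(\kappa c_\ell-\mathbb EF(X)\big)
&\le\mathbb E\max_{A\in K}\sum_{i=1}^n\big(\mu_i(A)-\|A^\top x_i\|\big)\\
&\le\frac2\kappa\,\mathbb E\max_{A\in K}\langle X^\top\Gamma,A\rangle
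\le\frac{2\rho}\kappa\,\mathbb EL(X).
\end{aligned}
$$
The function $F$ is $n^{-1/2}$-Lipschitz. By (9) and (G2), except with probability $e^{-9\omega^2/2}$,
$$
F(X)\ge\kappa c_\ell-\Big(\frac{6\rho}\kappa+3\Big)\frac{c_u\omega}{\sqrt n}
\ge\kappa c_\ell-\frac{8\rho c_u\omega}{\sqrt n}
\ge(\kappa-0.08)c_\ell>\frac{c_\ell}{\sqrt2}.\qquad∎
$$

We now prove the theorem. Let $b=\max_{\mathcal R(A)\le1}\|A\|_{\rm F}\le1$. Replacing $(\mathcal R,\lambda)$ by $(b\mathcal R,\lambda/b)$ turns $(s,\omega)$ into $(b^2s,\omega/b)$. This preserves the estimator, the hypotheses and (6), and does not decrease $\omega$. We may thus assume $b=1$. The unit ball of $\mathcal R$ then contains a pair $\pm A$ with $\|A\|_{\rm F}=1$, so $\omega\ge\kappa$.

Take $\rho=12\sqrt s/c_{\mathcal R}$. By (5), Lemma 4 applies and $n\ge9\omega^2$. The conclusions of Lemmas 2 and 4 therefore both hold except with probability
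$$
e^{-\omega^2/2}+2e^{-9\omega^2/2}\le e^{-\omega^2/8}.
$$
Indeed, the ratio of the left side to the right decreases in $\omega$ and is below $0.92$ at $\omega=\kappa$. Assume from now on that both conclusions hold.

Put $\Delta=\widehat T-T$. By optimality, $X^\top(\sigma\Gamma-X\Delta)/n$ is a subgradient of $\lambda\mathcal R$ at $\widehat T$. Together with Lemma 2 and (5), this gives
$$
\|\Delta\|_n^2+\lambda\big(\mathcal R(\widehat T)-\mathcal R(T)\big)\le\frac\sigma n\langle\Gamma,X\Delta\rangle\le\frac56c_{\mathcal R}\lambda\max\{\mathcal R(\Delta),\|\Delta\|_n/c_u\}. \tag{10}
$$

Suppose first that $\mathcal R(\Delta)\le\|\Delta\|_n/c_u$. Then (10) and the triangle inequality give $\|\Delta\|_n^2\le2\lambda\|\Delta\|_n/c_u$. Hence $\|\Delta\|_n\le2\lambda/c_u$ and $\|\Delta\|_{\rm F}\le\mathcal R(\Delta)\le2\lambda/c_u^2$. These imply (6), since $s\ge1$.

Otherwise, write $\Delta=\Delta_{\mathcal A}+\Delta^\perp$ according to $\mathcal A\oplus\mathcal A^\perp$. By (4) and the triangle inequality,
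$$
\mathcal R(\widehat T)-\mathcal R(T)\ge c_{\mathcal R}\mathcal R(\Delta^\perp)-\mathcal R(\Delta_{\mathcal A})\ge c_{\mathcal R}\mathcal R(\Delta)-2\sqrt s\,\|\Delta\|_{\rm F}.
$$
Substitution in (10) yields
$$
\|\Delta\|_n^2+\tfrac16c_{\mathcal R}\lambda\mathcal R(\Delta)\le2\lambda\sqrt s\,\|\Delta\|_{\rm F}.
$$
In particular $\mathcal R(\Delta)\le\rho\|\Delta\|_{\rm F}$, so Lemma 4 gives
$$
\tfrac12c_\ell^2\|\Delta\|_{\rm F}^2\le\|\Delta\|_n^2\le2\lambda\sqrt s\,\|\Delta\|_{\rm F}.
$$
Thus $\|\Delta\|_{\rm F}\le4\lambda\sqrt s/c_\ell^2$ and $\|\Delta\|_n^2\le8s\lambda^2/c_\ell^2$. ∎

### 5.2 Proofs of the other results in Section 3

*Proof of Lemma 1.* By the first inequality in (9) and (G3),
$$
\sqrt n\,w_n=\mathbb EL(Z)\le w(\sqrt n+\sqrt p).
$$
Exchanging the roles of $Z$ and $\Gamma$ gives the same bound with $q$ in place of $p$. Hence $w_n\le3w$. ∎

*Proof of Corollary 1.* By (7),
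$$
r_n\ge18\frac{c_u^2}{c_\ell^2}s\lambda^2\ge648\,\sigma^2c_u^2\cdot\frac{c_u^2sw^2}{c_\ell^2c_{\mathcal R}^2n}.
$$
Since $648\cdot2500>1200^2$ and $\omega=w$, both conditions in (5) hold. The assumption $c_uc_\ell\ge1$ gives $c_u^2\ge\max\{1,c_\ell^{-2}\}$. So both bounds in (6) are at most $16c_u^2s\lambda^2/c_\ell^2\le r_n$. ∎

### 5.3 Proofs of the results in Section 4

*Proof of Proposition 1.* For $\mathcal R_1,\dots,\mathcal R_5$, choose a $1/6$-net of the unit sphere of $\mathbb R^{k_j}$ with at most $13^{k_j}$ points, for $j=1,2,3$. Let $S$ consist of the products $u_1\otimes u_2\otimes u_3$ of net points, placed in any one block. These lie in the unit ball of $\mathcal R$. The dual norm is the largest spectral norm of a block, so approximating the three factors in turn gives
$$
\mathcal R^*(B)\le\max_{A\in S}\langle A,B\rangle+\tfrac12\mathcal R^*(B).
$$

Let $\Lambda$ be the maximum of $\|Z(A-A')\|_{\rm F}/\|A-A'\|_{\rm F}$ over distinct $A,A'\in S$. Each ratio is $1$-Lipschitz in $Z$ and has mean at most $\sqrt n$. The exponential bound in (G2) therefore gives $\mathbb E\Lambda\le\sqrt n+2\sqrt{\log|S|}$. Applying (G4) conditionally on $Z$, we get
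$$
\sqrt n\,w_n\le2\,\mathbb E\max_{A\in S}\langle ZA,\Gamma\rangle\le2w\,\mathbb E\Lambda\le3w\sqrt n
\qquad\text{if }n\ge16\log|S|.
$$

Restricting $G$ to one fiber of a block shows that $w\ge\kappa\sqrt{k_j}$. Restricting it to one entry per block shows that $w$ is at least the expected maximum modulus of $m$ independent standard normal variables, so $w\gtrsim\sqrt{\log m}$. Thus
$$
\log|S|\le\log m+(k_1+k_2+k_3)\log13\lesssim w^2.
$$

For $\mathcal R_6$, rank-one tensors of unit Frobenius norm lie in the unit ball, so $w^2\ge\kappa^2\max_jd_j$. For a third-order tensor, $\min\{p,q\}\le\max_jd_j$. Hence Lemma 1 applies once $n\ge w^2$. ∎

*Proof of Proposition 2.* Throughout, $\sigma=1$ and $\Delta=\widehat T-T$.

(a) Take $\Sigma=I$, $p=q=n^2+1$, $T=0$ and $\mathcal A_0=\mathcal A=\operatorname{span}(e_1e_1^\top)$. With $\|\cdot\|_*$ the matrix nuclear norm, let
$$
\mathcal R(A)=|A_{11}|+n\,\|A-A_{11}e_1e_1^\top\|_*.
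$$
Then $c_{\mathcal R}=s=1$ and $|G_{11}|\le\mathcal R^*(G)\le|G_{11}|+\|G\|_{\rm op}/n$. By (G3), $\kappa\le w\le3$ for $n\ge3$. So $\lambda=24/\sqrt n$ satisfies (7), and $r_n=27\lambda^2\to0$.

Let a subscript $-$ denote deletion of the first column. Optimality gives $\mathcal R^*(X^\top(\Gamma-X\Delta))\le n\lambda$. Testing against $uv^\top$ for unit vectors $u,v\perp e_1$, we obtain
$$
\|X_-^\top(\Gamma-X\Delta)_-\|_{\rm op}\le n^2\lambda=24n^{3/2}.
$$
By (G2) and (G3), with probability tending to one, all $n$ singular values of each of $X$, $X_-$ and $\Gamma_-$ lie in $[n/2,2n]$. On that event we get, successively,
$$
\|(\Gamma-X\Delta)_-\|_{\rm op}\le48\sqrt n,\qquad\|X\Delta\|_{\rm op}\ge\frac n2-48\sqrt n,\qquad\|\Delta\|_{\rm F}\ge\frac14-\frac{24}{\sqrt n}.
$$

(b) Take $p=q=1$, $\mathcal R=|\cdot|$, $\mathcal A_0=\mathcal A=\mathbb R$, $c_{\mathcal R}=1$, $T=1$, $c_u=c_\ell=1/3$ and $\lambda=n^{-1/4}$. Condition (7) holds for large $n$. With probability tending to one, $\widehat T>0$ and
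$$
\Delta=\frac{X^\top\Gamma-n\lambda}{X^\top X}.
$$
Hence $\Delta^2/\lambda^2\to c_\ell^{-4}=81$ in probability, whereas $r_n=27\lambda^2$.

(c) Take $q=1$, $p\ge2$, $\Sigma=I$, $T=e_1$, $\mathcal A_0=\mathcal A=\operatorname{span}(e_1)$ and
$$
\mathcal R(A)=|A_1|+\max\Big\{|A_1|,\ \sum_{j\ge2}|A_j|\Big\}.
$$
The altered form of (4) holds with $c_{\mathcal R}=1/2$. Also $s=4$ and $\kappa\le w\le\sqrt{2\log(2p)}$. The choice $\lambda=14w/\sqrt n$ satisfies (7) and gives $nr_n\le C\log p$ for an absolute constant $C$.

Near $T$ we have $\mathcal R(A)=2A_1$. So for fixed $p$, with probability tending to one,
$$
\Delta=(X^\top X)^{-1}(X^\top\Gamma-2n\lambda e_1).
$$
Thus $\sqrt n\,\Delta$ converges in law to $\mathcal N(-28we_1,I_p)$. The limiting probability of (8) is at most $\mathbb P(\chi^2_{p-1}\le C\log p)$, which tends to zero as $p\to\infty$. Letting $p$ grow sufficiently slowly with $n$ gives the required sequence. ∎

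## Appendix: Standard Results for Gaussian Variables

**(G1) Splitting.** Let $U$ and $W$ be centered Gaussian vectors with $\operatorname{cov}(U)\preceq\operatorname{cov}(W)$. Then $W$ has the law of $U+V$, where $V$ is an independent centered Gaussian vector with covariance $\operatorname{cov}(W)-\operatorname{cov}(U)$. By Jensen's inequality, $\mathbb Ef(U)\le\mathbb Ef(W)$ for every seminorm $f$.

**(G2) Concentration** (Boucheron, Lugosi and Massart, 2013, Theorems 5.5 and 5.6). Let $U$ be centered Gaussian with $\operatorname{cov}(U)\preceq a^2I$, and let $f$ be $b$-Lipschitz. For real $\theta$ and $t\ge0$,
$$
\mathbb Ee^{\theta(f(U)-\mathbb Ef(U))}\le e^{\theta^2a^2b^2/2},\qquad\mathbb P\{f(U)>\mathbb Ef(U)+abt\}\le e^{-t^2/2}.
$$
The same bounds apply to $-f$.

**(G3) Singular values** (Davidson and Szarek, 2001, Theorem II.13). The extreme singular values of a standard Gaussian $k\times l$ matrix with $k\le l$ satisfy
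$$
\sqrt l-\sqrt k\le\mathbb Es_{\min}\le\mathbb Es_{\max}\le\sqrt l+\sqrt k.
$$
Both are $1$-Lipschitz functions of the matrix.

**(G4) Sudakov–Fernique inequality** (Vershynin, 2018, Theorem 7.2.11). If centered Gaussian vectors $\xi$ and $\eta$ satisfy $\mathbb E(\xi_j-\xi_k)^2\le\mathbb E(\eta_j-\eta_k)^2$ for all $j,k$, then $\mathbb E\max_j\xi_j\le\mathbb E\max_j\eta_j$. This is used only in Proposition 1.
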